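\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\adj}{adj}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Algebraicity by Euclidean division]
{Equations with one catalytic variable:\\ algebraicity by Euclidean division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(t,u)$ be the formal power series defined by
$$
F=F_0(u)+t\,Q\big(F,\Delta F,\ldots,\Delta^{(k)}F,t,u\big),
$$
where $F_0$ and $Q$ are polynomials and $\Delta$ is the divided difference
at $u=0$. Bousquet-M\'elou and Jehanne proved that $F$ is algebraic. We give
a short proof of their theorem. One substitution and two Euclidean divisions
turn the equation into a system of $3k+1$ polynomial equations of the form
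$X=t\,\Phi(t,X)$, and the solution of such a system is always algebraic.
The argument needs no Puiseux series, no deformation and no approximation
theorem. It works over any field, and extends to systems of equations.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The idea of this paper can be seen on a small counting problem. Take the
plane trees whose vertices have at most two children, and call
\emph{excess} of a tree its number of leaves minus its number of unary
vertices. Keep only the trees in which the subtree hanging from each vertex
has a non-negative excess. Let $F(u)\equiv F(t,u)$ count them by vertices
(variable $t$) and excess (variable $u$). The root has $0$, $2$ or $1$
children, so that
\begin{equation}\label{trees}
F(u)=t\left(u+F(u)^2+\Delta F(u)\right),
\qquad\text{where}\quad \Delta F(u)=\frac{F(u)-F(0)}{u}.
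\end{equation}
Let us try a solution of the form
$$
F=v+bW+uWc,\qquad W=u-b,
$$
where $v$ and $b$ are series in $t$ alone, while $c$ may depend on $u$ as
well. Then $\Delta F=b+Wc$, and since $u=b+W$,
\begin{alignat*}{4}
F&=v&&+b\,W&&+b\,Wc&&+c\,W^2,\\
u+F^2+\Delta F&=(2b+v^2)&&+(1+2bv)\,W&&+(1+2bv)\,Wc
 &&+\big(2vc+(b+uc)^2\big)W^2.
\end{alignat*}
Comparing the two lines, we see that~\eqref{trees} holds as soon as
$$
v=t(2b+v^2),\qquad b=t(1+2bv),\qquad c=t\big(2vc+(b+uc)^2\big).
$$
The operator $\Delta$ has disappeared. These equations define three algebraic
series, and the first two are free of $u$, as required. Thus $F$ is
algebraic, and $F(0)=v-b^2=t^2+4t^5+32t^8+\cdots$.

We show that the same calculation applies to every equation
\begin{equation}\label{main}
F(u)=F_0(u)+t\,Q\Big(F(u),\Delta F(u),\ldots,\Delta^{(k)}F(u),t,u\Big),
\end{equation}
where $F_0(u)$ and $Q(y_0,\ldots,y_k,t,u)$ are polynomials over a field $\K$,
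and $\Delta^{(i)}$ is the $i$th iterate of $\Delta$. The variable $u$ is
called \emph{catalytic}, and $k$ is the \emph{order} of the equation. This
gives a new proof of the main theorem of Bousquet-M\'elou and
Jehanne~\cite[Thm.~3]{BMJ}: the solution of~\eqref{main} is algebraic.

\subsection{Earlier proofs and related work}
Linear equations of this type are traditionally solved by the kernel
method~\cite[Section~2.2.1, Ex.~4]{Knuth}, and quadratic ones by Brown's
quadratic method~\cite{Brown}. For the general case we know of two approaches.

The first is that of~\cite{BMJ}, in characteristic $0$. One looks for the
Puiseux series $u=U_i(t)$ that cancel the derivative of the equation with
respect to $F(u)$. Each of them gives three polynomial relations. As the
$U_i$ may coincide or vanish, the equation is first deformed with a new
parameter, and the Newton--Puiseux algorithm shows that it then has $k$
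distinct roots. The bulk of the proof checks that a Jacobian determinant of
size $3k$ is non-zero, and the parameter is finally set to $0$. Bernardi and
Bousquet-M\'elou~\cite[Section~9]{BBM} adapted this proof to rational
coefficients in $u$, and Notarantonio and Yurkevich~\cite{NY} to systems.
Both papers keep the deformation. The algorithmic side is studied
in~\cite{BNS}.

The second approach deduces algebraicity from Popescu's nested approximation
theorem~\cite{Popescu}; see the discussion in~\cite{NY}. The deduction is
immediate, but the theorem is deep. The special case needed here, where the
constrained unknowns depend on a single variable, is older and
easier~\cite{BDLD,DL}, though it still rests on Weierstrass division and
Artin approximation.

Fixed-point polynomial systems are known for two families of equations. For
order~$1$, such a system appears in the work of Drmota, Noy and
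Yu~\cite{DNY} and of Schaeffer~\cite{Schaeffer}, and Duchi and
Schaeffer~\cite{DS} derive it bijectively. For linear equations with
non-negative coefficients, Banderier and Drmota~\cite{BD} obtain one by
decomposing lattice paths.

Our proof borrows from both general approaches. Its central object is a
polynomial $W$ whose roots are the series $U_i$ of~\cite{BMJ}, although these
roots are never used. Computing modulo the square of a derivative is the
classical device of Hensel's lemma, of Tougeron's implicit function
theorem~\cite{Tougeron} and of Artin's approximation theorem~\cite{Artin}.
Dividing by a monic polynomial with unknown coefficients is classical as
well~\cite{Artin,AMR}, and is called \emph{virtual division} in~\cite{ACH}.
What seems to be new is the substitution~\eqref{ansatz} below, which makes
these devices produce a fixed-point system directly, for all $k$ and all~$Q$.

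\subsection{Outline}
\noindent\textbf{\emph{The proof.}}
It consists of Sections~\ref{sec-strategy} and~\ref{sec-theorem}. The former
constructs the polynomial system. The latter deduces the theorem from it,
and includes a proof of the classical fact that a system $X=t\,\Phi(t,X)$ has
an algebraic solution. We take for granted only Euclidean division and the
algebraic dependence of $N+1$ polynomials in $N$ variables. No root is
extracted, so none has to be separated from the others, and the only Jacobian
matrix that occurs is the identity modulo~$t$.

\smallskip
\noindent\textbf{\emph{Examples and extensions.}}
Section~\ref{sec-examples} writes out the system in two cases, one of which
has a double root $U_i$. Section~\ref{sec-systems} extends the proof to
several unknown series and to divided differences at several points.
Section~\ref{sec-final} explains the link with~\cite{BMJ} and raises a
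question.

\subsection{Notation}
The field $\K$ has arbitrary characteristic. All series lie in $\K[u][[t]]$,
the ring of formal power series in $t$ whose coefficients are polynomials in
$u$. Equation~\eqref{main} has exactly one solution in this ring, because it
expresses each coefficient of $F$ in terms of the previous ones. We assume
$k\ge1$, which is no restriction since $Q$ need not involve $y_k$.

On polynomials in $u$, over any commutative ring, $\Delta^{(i)}$ returns the
quotient in the division by $u^i$. On $\K[u][[t]]$ it is $\K[[t]]$-linear,
and
\begin{equation}\label{shift}
\Delta^{(i)}\big(G+u^kH\big)=\Delta^{(i)}G+u^{k-i}H
\qquad\text{for } 0\le i\le k.
\end{equation}
Recall that Euclidean division by a \emph{monic} polynomial is possible over
any commutative ring. We write $Q'_i$ and $Q'_u$ for the derivatives of $Q$
with respect to $y_i$ and $u$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
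\section{The strategy: one substitution and two divisions}
\label{sec-strategy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Take $3k+1$ indeterminates $a_0,\ldots,a_{2k-1}$, $b_0,\ldots,b_{k-1}$ and
$c$, and set
$$
A=\sum_{j<2k}a_ju^j,\qquad B=\sum_{j<k}b_ju^j,\qquad W=u^k-B.
$$
These are polynomials in $u$ over the ring
$\cR=\K[t,a_0,\ldots,a_{2k-1},b_0,\ldots,b_{k-1}]$, and $W$ is monic of
degree $k$. We look for the solution of~\eqref{main} in the form
\begin{equation}\label{ansatz}
F=F_0+A+u^k\,Wc .
\end{equation}
In view of~\eqref{shift}, the role of $\Delta^{(i)}F$ will be played by the
polynomial
\begin{equation}\label{Y}
Y_i=\Delta^{(i)}(F_0+A)+u^{k-i}\,Wc\ \in\cR[u,c],\qquad 0\le i\le k.
\end{equation}
We now bring both sides of the equation to the same shape. For the left-hand
side, the relation $u^k=B+W$ gives
\begin{equation}\label{left}
Y_0-F_0=A+B\,Wc+c\,W^2 .
\end{equation}
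For the right-hand side, note that $c$ enters the $Y_i$ only through the
product $Wc$. Expanding in powers of this product, we get
$$
Q(Y_0,\ldots,Y_k,t,u)=q_0+q_1\,Wc+q_2\,(Wc)^2,
$$
with $q_0,q_1\in\cR[u]$ and $q_2\in\cR[u,c]$. In $\cR[u]$, divide $q_0$ by
$W^2$ and $q_1$ by $W$:
$$
q_0=\alpha+s_0W^2,\qquad q_1=\beta+s_1W,\qquad\text{where}\quad
\alpha=\sum_{j<2k}\alpha_ju^j,\quad \beta=\sum_{j<k}\beta_ju^j.
$$
With $\gamma=s_0+s_1c+q_2c^2$, we obtain
\begin{equation}\label{right}
Q(Y_0,\ldots,Y_k,t,u)=\alpha+\beta\,Wc+\gamma\,W^2 .
\end{equation}

Both~\eqref{left} and~\eqref{right} are identities in $\cR[u,c]$. We want the
first expression to be $t$ times the second, and for this it suffices that
$A=t\alpha$, $B=t\beta$ and $c=t\gamma$. We are thus led to the system
\begin{equation}\label{system}
\boxed{\;
a_j=t\,\alpha_j\quad(0\le j<2k),\qquad
b_j=t\,\beta_j\quad(0\le j<k),\qquad
c=t\,\gamma .\;}
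\end{equation}
It has one equation for each unknown. Since $\alpha_j$ and $\beta_j$ belong
to $\cR$, \emph{its first $3k$ equations involve neither $u$ nor $c$.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two examples}
\label{sec-examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section is not used in the proof. In calculations it helps to write
$\phi=F_0+A$. Taylor's formula then gives
\begin{equation}\label{taylor}
q_0=Q\big(\phi,\ldots,\Delta^{(k)}\phi,t,u\big),\qquad
q_1=\sum_{i=0}^k u^{k-i}\,Q'_i\big(\phi,\ldots,\Delta^{(k)}\phi,t,u\big).
\end{equation}

\subsection{Equations of order one}\label{sec-order1}
Let $k=1$ and $F_0=0$. Write $b=b_0$ and $v=a_0+a_1b$, so that $W=u-b$ and
$A=v+a_1W$. The remainder $\alpha$ is the first-order Taylor polynomial of
$q_0$ at $u=b$, and $\beta$ is the value of $q_1$ at $u=b$. The first three
equations of~\eqref{system} are therefore equivalent to
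$$
v=t\,Q,\qquad a_1=t\,(a_1Q'_0+Q'_u),\qquad b=t\,(b\,Q'_0+Q'_1),
$$
where $Q$ and its derivatives are taken at $(v,a_1,t,b)$. Moreover
$F(0)=a_0=v-a_1b$. This is the companion system of~\cite{DS,Schaeffer}, with
one of its four series eliminated. For the trees of~\eqref{trees}, the series
$a_1$ and $b$ satisfy the same equation, and we recover the solution given in
the introduction.

\subsection{An equation with a double root}
The equation
$$
F=u+t\left(F^3-3+2\,\Delta F-t\,\Delta^{(2)}F\right)
$$
is studied in~\cite[Section~9.2.2]{BMJ}, where it illustrates the degenerate
case $U_1=U_2$. For us this case is no different from the others. We have
$$
q_0=\phi^3-3+2\,\Delta\phi-t\,\Delta^{(2)}\phi,\qquad
q_1=3u^2\phi^2+2u-t .
$$
The first six equations of~\eqref{system} are solved by
$$
W=(u-t)^2,\qquad \phi=(u-t)(1+hu^2),\qquad\text{where}\quad h=t(1+t^2h)^3.
$$
Indeed, with these values the remainders are $\beta=2u-t$ and
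$$
\alpha=(1+t^2h)^3(u-t)^3-1+h(2u-t)(u-t),
$$
so that $t\beta=u^2-W=B$ and $t\alpha=-t+hu^2(u-t)=\phi-u=A$.
By~\eqref{ansatz}, we find $F=-t+u+O(u^2)$, in agreement with~\cite{BMJ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algebraicity theorem}
\label{sec-theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In characteristic $0$, the following statement is Theorem~3 of~\cite{BMJ}.

\begin{Theorem}\label{thm-main}
Let $\K$ be a field, $F_0\in\K[u]$ and $Q\in\K[y_0,\ldots,y_k,t,u]$. The
unique solution $F\in\K[u][[t]]$ of~\eqref{main} is algebraic over $\K(t,u)$.
\end{Theorem}

We need one classical fact, which has nothing to do with catalytic
variables. It is the simplest case of the Jacobian criterion for
algebraicity~\cite{Lang}, and we prove it below for completeness.

\begin{Lemma}\label{lem-fixed}
Let $R$ be an integral domain with fraction field $\LL$, and let
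$\Phi_1,\ldots,\Phi_N$ belong to $R[t,x_1,\ldots,x_N]$. The system
$$
X_i=t\,\Phi_i(t,X_1,\ldots,X_N),\qquad 1\le i\le N,
$$
has a unique solution $X$ in $R[[t]]^N$, and each $X_j$ is algebraic over
$\LL(t)$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply the lemma to the system~\eqref{system}, with $R=\K[u]$. It provides
series $a_j$, $b_j$ and $c$ in $\K[u][[t]]$, all algebraic over $\K(t,u)$. We
substitute them for the indeterminates of Section~\ref{sec-strategy}. Then the
series
$$
G=F_0+A+u^k\,Wc
$$
belongs to $\K[u][[t]]$, and is algebraic over $\K(t,u)$.

The first $3k$ equations of~\eqref{system} determine the $a_j$ and $b_j$
coefficient by coefficient, and involve neither $u$ nor $c$. Hence these
series belong to $\K[[t]]$. Their substitution thus commutes with $\Delta$,
and~\eqref{shift} and~\eqref{Y} give $\Delta^{(i)}G=Y_i$ for $0\le i\le k$.
Using~\eqref{left}, \eqref{system} and~\eqref{right} in turn, we get
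\begin{align*}
G-F_0&=A+B\,Wc+c\,W^2\\
&=t\left(\alpha+\beta\,Wc+\gamma\,W^2\right)
=t\,Q\big(G,\Delta G,\ldots,\Delta^{(k)}G,t,u\big).
\end{align*}
So $G$ solves~\eqref{main}, and $F=G$ by uniqueness.
\end{proof}

The proof of the lemma uses a dependence relation between the equations, an
idea found for instance in Wooley's bound on the number of non-singular
solutions of a system of congruences~\cite{Wooley}.

\begin{proof}[Proof of Lemma~\ref{lem-fixed}]
The system expresses each coefficient of $X$ in terms of the previous ones,
which gives existence and uniqueness.

Let $P_i=x_i-t\,\Phi_i$, and fix $j$. The $N+1$ polynomials
$x_j,P_1,\ldots,P_N$ in the $N$ variables $x_1,\ldots,x_N$ are algebraically
dependent over $\LL(t)$. That is, there is an identity
\begin{equation}\label{dependence}
\sum_{\nu\in\N^N}h_\nu(x_j)\,P_1^{\nu_1}\cdots P_N^{\nu_N}=0,
\end{equation}
where the sum is finite and the $h_\nu$ are univariate polynomials over
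$\LL(t)$, not all zero. Let $m$ be the least value of
$|\nu|=\nu_1+\cdots+\nu_N$ such that $h_\nu\ne0$.

Set $x_i=X_i+\xi_i$, where the $\xi_i$ are new variables. Each $P_i$ becomes a
polynomial in $\xi_1,\ldots,\xi_N$ over $\LL((t))$, with no constant term.
Let $\ell_i$ be its linear part. The terms of degree $m$
in~\eqref{dependence} give
$$
\sum_{|\nu|=m}h_\nu(X_j)\,\ell_1^{\nu_1}\cdots\ell_N^{\nu_N}=0 .
$$
The matrix of the linear forms $\ell_i$ is $I+O(t)$, which is invertible. So
the $\ell_i$ can be taken as new variables, and their monomials are linearly
independent over $\LL((t))$. Hence $h_\nu(X_j)=0$ whenever $|\nu|=m$. One of
these polynomials $h_\nu$ is non-zero, and $X_j$ is algebraic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From one equation to $n$ equations}
\label{sec-systems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a monic polynomial $p\in\K[u]$, let $\Delta_pG$ be the quotient in the
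division of $G$ by $p$, computed coefficientwise in $t$. Thus $\Delta_1$ is
the identity and $\Delta_{u^i}=\Delta^{(i)}$. More generally, if
$p=(u-u_1)\cdots(u-u_i)$, then $\Delta_p$ is the composition of the divided
differences at $u_1,\ldots,u_i$. The next statement contains the algebraicity
theorem of Notarantonio and Yurkevich~\cite[Thm.~1]{NY}, which deals with
divided differences at one point, in characteristic $0$.

\begin{Theorem}\label{thm-systems}
Let $p_1,\ldots,p_m\in\K[u]$ be monic, let $F_0\in\K[u]^n$, and let $Q$ be a
vector of $n$ polynomials over $\K$ in $mn+2$ variables. The system
$$
F=F_0+t\,Q\big(\Delta_{p_1}F,\ldots,\Delta_{p_m}F,t,u\big)
$$
has a unique solution $F\in\K[u][[t]]^n$, and its components are algebraic
over $\K(t,u)$.
\end{Theorem}

\begin{proof}
Existence and uniqueness follow as before. We repeat the construction of
Section~\ref{sec-strategy} with a matrix $W$, using its adjugate as
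in~\cite{Tougeron}.

Let $\pi$ be a monic common multiple of the $p_i$, of degree $k\ge1$. Let $A$
be a column of $n$ polynomials in $u$ of degree less than $2nk$, and $B$ an
$n\times n$ matrix of polynomials of degree less than $k$, all with
indeterminate coefficients. Let $\cR$ be the ring of polynomials over $\K$ in
$t$ and these coefficients, and let $c$ be a column of $n$ further
indeterminates. Set
$$
W=\pi I-B,\qquad w=\det W,\qquad z=w\,\adj(W)\,c .
$$
Then $w$ is monic of degree $nk$, and $Wz=w^2c$. Define
$$
G=F_0+A+\pi z,\qquad Y_i=\Delta_{p_i}(F_0+A)+(\pi/p_i)\,z .
$$
Since $\pi I=B+W$, we have
\begin{equation}\label{left-n}
G-F_0=A+Bz+w^2c .
\end{equation}
Every entry of $z$ is a multiple of $w$, so expanding in these entries gives
$$
Q(Y_1,\ldots,Y_m,t,u)=q_0+q_1z+w^2r,
$$
where the column $q_0$ and the matrix $q_1$ have entries in $\cR[u]$, and the
column $r$ has entries in $\cR[u,c]$. As a polynomial in $u$ with matrix
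coefficients, $W$ has degree $k$ and leading coefficient $I$, so that we can
divide by it on the right. Write
$$
q_0=\alpha+w^2s_0,\qquad q_1=\beta+s_1W,\qquad
\deg_u\alpha<2nk,\quad\deg_u\beta<k .
$$
With $\gamma=s_0+s_1c+r$, we obtain
\begin{equation}\label{right-n}
Q(Y_1,\ldots,Y_m,t,u)=\alpha+\beta z+w^2\gamma .
\end{equation}

Consider the equations $A=t\alpha$ and $B=t\beta$, read coefficientwise in
$u$, together with $c=t\gamma$. By Lemma~\ref{lem-fixed}, they have a solution
in $\K[u][[t]]$ that is algebraic over $\K(t,u)$. The equations for the
coefficients of $A$ and $B$ involve neither $u$ nor $c$, so these coefficients
lie in $\K[[t]]$, and $\Delta_{p_i}G=Y_i$ after substitution.
By~\eqref{left-n} and~\eqref{right-n}, the algebraic vector $G$ solves the
original system. Hence $F=G$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final remarks and a question}
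\label{sec-final}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to a single equation, and to the solution of~\eqref{system}.

\smallskip
\noindent\textbf{1.} The method of~\cite{BMJ} relies on the roots
$U_1,\ldots,U_k$, finite at $t=0$, of the series
$$
D(u)=u^k-t\sum_{i=0}^k u^{k-i}\,Q'_i\big(F,\ldots,\Delta^{(k)}F,t,u\big).
$$
By~\eqref{Y} and~\eqref{taylor}, the sum is congruent to $q_1$ modulo $W$, and
hence to $\beta$. As $u^k-t\beta=W$, it follows that $D=W\cdot(1+O(t))$ in
$\K[u][[t]]$. Thus $W=(u-U_1)\cdots(u-U_k)$, and the $b_j$ are, up to sign,
the elementary symmetric functions of the $U_i$. They are ordinary power
series, and they remain good unknowns when two roots merge. This is why no
deformation is needed.

\smallskip
\noindent\textbf{2.} In enumeration one is mostly interested in the
coefficients of $u^0,\ldots,u^{k-1}$ in $F$. By~\eqref{ansatz}, they are
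$[u^j]F_0+a_j$, so the first $3k$ equations of~\eqref{system} suffice to
describe them. No division in $\K$ is performed either: if $F_0$ and $Q$ have
integer coefficients, then so does the system.

\smallskip
\noindent\textbf{3.} Suppose that $F_0$ and $Q$ have non-negative
coefficients. The polynomials $\beta_j$ inherit this property, since reducing
modulo $W$ amounts to replacing $u^k$ by $B$ repeatedly. The $\alpha_j$ do not
in general. For $k=1$, the change of unknowns of Section~\ref{sec-order1}
restores positivity, and the resulting system has a bijective
explanation~\cite{DS}. Is there such a change of unknowns for every~$k$?

\end{document}
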